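\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathcal F}_{\le k}}
\newcommand\GG{{\mathcal G}}

\begin{document}
\title{Coloring curves on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agol [Geom. Topol. 4 (2000), 431--449] observed that
the simple closed curves on the torus can be colored with $p(k)+1$ colors,
where $p(k)$ is the least prime larger than $k$,
so that any two non-homotopic curves of the same color intersect more than $k$ times.
We prove that this number of colors is optimal for every large $k$ with $p(k)\le k+k^{1/17}$.
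This determines the chromatic number of the $k$-Farey graph for almost all $k$ unconditionally, and
for all large $k$ under Cram\'er's conjecture.

In particular, while the clique number of this graph never exceeds $k+6$,
the difference between its chromatic number and $k$ is unbounded.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study colorings of simple closed curves on the torus in which curves of the same color intersect many times.
The vertices of the \emph{$k$-Farey graph} $\FF$ are the homotopy classes of essential unoriented simple closed curves on the torus,
and two of them are adjacent if they have representatives with at most $k$ intersections.
Equivalently, the vertices are the primitive vectors of $\ZZ^2$ taken up to sign, and
two distinct vertices are adjacent if their determinant is at most $k$ in absolute value.
For $k=1$, this is the classical Farey graph.
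We refer to Gaster, Greene and Vlamis~\cite{GasGV18} for colorings of curves on other surfaces.

Let $p(k)$ be the least prime larger than $k$.
Agol~\cite{Ago00} colored each vertex by its image in the projective line over $\ZZ/p(k)\ZZ$.
The determinant of two vertices with the same color is then a non-zero multiple of $p(k)$, and so
the clique number $\omega$ and the chromatic number $\chi$ satisfy
\begin{equation}
\omega(\FF)\le\chi(\FF)\le p(k)+1.
\label{eq:agol}
\end{equation}
Gaster, Lopez, Rexer, Riell and Xiao~\cite{GasLRRX20} studied both parameters and the sharpness of \eqref{eq:agol}.
Agol had observed that all three quantities coincide when $k+1$ or $k+2$ is a prime;
they added the case when $k+3$ is a prime congruent to $11$ modulo $12$, and
they found many values of $k$ for which the clique number is less than $p(k)+1$.

The clique number, whose study goes back to Juvan, Malni\v c and Mohar~\cite{JuvMM96}, is now understood.
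Aougab and Gaster~\cite{AouG23} bounded it by $k+O(\sqrt{k}\log k)$, and
Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg~\cite{BalFKKS24} determined it for every $k$;
the case of large $k$ was independently solved by Kriepke and Schymura~\cite{KriS25}.
It is always at most $k+6$, and for $k>384$,
\begin{equation}
\omega(\FF)=\begin{cases}
k+4 & \text{if $k\equiv 2\pmod 6$,}\\
k+3 & \text{if $k$ is odd, and}\\
k+2 & \text{otherwise.}
\end{cases}
\label{eq:clique}
\end{equation}
So the primes have no influence on the clique number when $k$ is large.

The chromatic number has remained open.
To the best of our knowledge, \eqref{eq:agol} contains the best bounds known for large $k$.
These determine $\chi(\FF)$ only for a set of integers $k$ of density zero, and
they leave open whether $\chi(\FF)=k+O(1)$.
Our main result shows that the primes do govern the chromatic number.

\begin{theorem}
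\label{thm:main}
Every sufficiently large integer $k$ satisfies
\[\chi(\FF)\ge 1+\min\left\{p(k),\,k+k^{1/17}\right\}.\]
In particular, $\chi(\FF)=p(k)+1$ if $k$ is sufficiently large and $p(k)\le k+k^{1/17}$.
\end{theorem}

\subsection{Gaps between primes}
\label{subsec:primes}

We combine Theorem~\ref{thm:main} with two results on primes.
Jia~\cite{Jia96} proved that for every $\varepsilon>0$,
the interval $[n,n+n^{1/20+\varepsilon}]$ contains a prime for all but $o(X)$ integers $n\le X$.
Ford, Green, Konyagin, Maynard and Tao~\cite{ForGKMT18} proved that
there is $c>0$ such that infinitely many $k$ satisfy $p(k)-k\ge c\,L(k)$, where
\[L(k)=\frac{\log k\cdot\log\log k\cdot\log\log\log\log k}{\log\log\log k}.\]
We also recall that Cram\'er's conjecture~\cite{Cra36} asserts that $p(k)-k=O(\log^2 k)$.

\begin{corollary}
\label{cor:main}
The following statements hold.
\begin{enumerate}
\item[(a)] The equality $\chi(\FF)=p(k)+1$ holds for all but $o(X)$ integers $k\le X$.
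           If Cram\'er's conjecture is true, then it holds for all sufficiently large $k$.
\item[(b)] There is $c>0$ such that $\chi(\FF)\ge\omega(\FF)+c\,L(k)$ for infinitely many $k$.
\item[(c)] If $k$ is sufficiently large, then $\chi(\FF)=\omega(\FF)$ if and only if
           $k+1$ is a prime, $k+2$ is a prime, or $k+3$ is a prime and $k\equiv 2\pmod 6$.
\item[(d)] If $0<\varepsilon<1/17$, then $\chi(\FF)=k+O(k^{\varepsilon})$ if and only if $p(k)=k+O(k^{\varepsilon})$.
\end{enumerate}
\end{corollary}

\subsection{Overview of the proof}
\label{subsec:overview}

Our starting point is the method of~\cite{BalFKKS24}.
There, a clique is sliced into rows according to the \emph{height} (the second coordinate) of its vertices,
the row of height $h$ is weighted using Euler's function $\phi(h)$, and
the size of the clique is bounded by a solution of a dual linear program.
That solution, which is implicit already in~\cite{AouG23},
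is supported on the pairs $(i,j)$ of denominators of consecutive Farey fractions, and its value is $\sum 1/(ij)=1$.
We apply the same slicing and the same weights to color classes instead of cliques.

In Section~\ref{sec:prelim}, we insert the vertices of each color on the real line in the order of their heights.
This repeatedly splits the line into \emph{segments}, and
we assign to each segment a \emph{cost}, which measures how far its splitting is from taking a mediant as in the Farey sequence.
In Section~\ref{sec:cost}, we show that the total cost is small if the number of colors is close to $k$ (Lemma~\ref{lm:cost}).
This is a stability statement in the spirit of B\"or\"oczky's bound on horoball packings~\cite{Bor78},
but the proof is a direct computation with a potential function.

The primes enter as follows.
If the endpoints of a segment have a composite determinant with least prime factor $q$,
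then some of their iterated mediants are divisible by $q$ and so are not vertices; we call them \emph{holes}.
If $q$ is well below $\sqrt{k}$, then avoiding a hole is expensive.
If $q$ is close to $\sqrt{k}$, then a hole can be avoided cheaply,
but we show in Section~\ref{sec:track} that this requires a vertex of the same color very near the hole.
Many holes compete for the same few vertices, and
we conclude in Section~\ref{sec:composite} that segments with small composite determinants are rare (Lemma~\ref{lm:composite}).
Since the average determinant is at most the number of colors, the theorem follows in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

Throughout the paper, $k$ is sufficiently large, all implied constants are absolute, and
\[K=k+1,\qquad C=K^{1/17}\qquad\mbox{and}\qquad B=K^{1/8}.\]
A vector $(a,h)\in\ZZ^2$ with $h\ge 1$ has \emph{height} $h$ and \emph{position} $a/h$.
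If $u=(a,i)$ has a smaller position than $w=(b,j)$, we set
\[d(u,w)=bi-aj=ij\left(\frac bj-\frac ai\right).\]
Let $G$ be the subgraph of $\FF$ induced by the primitive vectors with heights $1,\ldots,k$.
From now on, a \emph{vertex} means a vertex of $G$, and we picture it at its position on the real line.
Translations of the line by integers are automorphisms of $G$.

\begin{proposition}
\label{prop:periodic}
If $\chi(\FF)\le N+1$, then $G$ has a proper coloring with at most $N$ colors that
is invariant under the translation by some positive integer $M$.
\end{proposition}

\begin{proof}
The vector $(1,0)$ is adjacent in $\FF$ to all vertices of $G$, and so $G$ has a proper coloring with $N$ colors.
A bounded interval contains finitely many vertices.
Hence, there are integers $n$ and $M>k$ such that $[n,n+k]$ and $[n+M,n+M+k]$ are colored identically.
Repeat the coloring of $[n,n+M)$ periodically.
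The new coloring agrees with the old one on $[n,n+M+k]$, and
it is proper since the positions of adjacent vertices differ by at most $k$.
\end{proof}

Until the end of Section~\ref{sec:composite},
we fix a coloring as in Proposition~\ref{prop:periodic} that uses $N<K+C$ colors.
All objects are counted modulo the translation by $M$;
for example, there are $M\phi(h)$ vertices of height $h\le k$.
Note that $d(u,w)\ge K$ for any two vertices of the same color.

We define a finite binary tree of \emph{segments} for each color.
Every segment is a pair $(u,w)$ of vertices of this color with $u$ to the left of $w$.
The root consists of a vertex of the least height in the color and of its translate by $M$.
If there are vertices of the color strictly between $u$ and $w$,
then the leftmost one among those of the least height is the \emph{splitting vertex} $z$ of $(u,w)$, and
the segments $(u,z)$ and $(z,w)$ are the \emph{children} of $(u,w)$.
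Every vertex is either the left endpoint of a root or the splitting vertex of exactly one segment.
Since vertices of height one are used first,
any two consecutive vertices of height one in a color form a segment.

When a segment $g=(u,w)$ is clear from the context,
we write $i\le j$ for the heights of its endpoints and $h$ for the height of its splitting vertex;
if $g$ has no children, then $h=\infty$.
Note that $h\ge j$.
Let $d(g)=d(u,w)$, and let $|g|=d(g)/(ij)$ be the length of $g$.
We define
\[x(g)=\frac{|g|}{K}-\frac{1}{ij},\qquad
  y(g)=\frac{1}{ij}\left(1-\frac{i+j}{h}\right)\qquad\mbox{and}\qquad
  x'(g)=x(g)+y(g),\]
where $(i+j)/\infty=0$.
Since $d(g)\ge K$, we have $x(g)\ge 0$.
If $g$ has children $g_1$ and $g_2$, then $x'(g)=x(g_1)+x(g_2)$; so $x'(g)\ge 0$ in all cases.
The \emph{cost} of $g$ is
\begin{equation}
c(g)=\frac{ij}{(i+j)^2}\max\{x(g),x'(g)\}
\qquad\mbox{if $h\ge j+i/2$ and $i+j\le K^{2/3}$,}
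\label{eq:cost}
\end{equation}
and $c(g)=0$ otherwise.
We write $\Gamma(g)$ for the sum of the costs of $g$ and all its descendants.

The next lemma says that a segment with a small determinant has little freedom.

\begin{lemma}
\label{lm:rigid}
Let $g=(u,w)$ be a segment with $d(g)<K+C$ and $i+j\le 2\sqrt{K}$.
Then $h\ge i+j$, and the following holds.
\begin{enumerate}
\item[(a)] If $h=i+j$ and $i>C$, then the splitting vertex of $g$ is the vector $u+w$.
\item[(b)] If $h>i+j$, then $c(g)\ge\frac{1}{2(i+j)^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h<i+j$, then $x'(g)\ge 0$ yields that
\[1\le i+j-h=-ijh\,y(g)\le ijh\,x(g)=\frac{h(d(g)-K)}{K}<\frac{2C}{\sqrt{K}},\]
which is impossible.
In (a), the splitting vertex is $u+w+(t,0)$ for some $t\in\ZZ$.
If $t\ne 0$, then one of the children has determinant at most $d(g)-i<K$, which is again impossible.
In (b), we have $ij\,x'(g)\ge ij\,y(g)\ge 1/(i+j+1)$, and the bound follows from \eqref{eq:cost}.
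\end{proof}

\section{Bounding the total cost}
\label{sec:cost}

In this section, we bound the sum of the costs of all segments.
Fix a real $T$ with $1\le T\le 2K^{2/3}$, and define
\[S(t)=\frac{\sinh(t/T)}{t/T},\qquad
  \mu(t)=\frac{1}{S(t)^2}\qquad\mbox{and}\qquad
  \sigma(t)=\frac{1}{e^{2t/T}-1},\]
with $S(0)=1$ and $\mu(\infty)=0$.
The \emph{potential} of a segment $g$ is
\[V(g)=\frac{4}{T^2}\sigma(i)\sigma(j)+\mu(j)x(g).\]
If $g$ has children $g_1$ and $g_2$, we set
\[W(g)=V(g)-V(g_1)-V(g_2)-\frac{4}{T^2}\sigma(h),\]
and we set $W(g)=V(g)$ otherwise.
We first compute the sum of these quantities by counting the vertices row by row.

\begin{lemma}
\label{lm:sumW}
The sum of $W(g)$ over all segments $g$ is at most $O(MC/K)$.
\end{lemma}

\begin{proof}
Consider a color whose root $g_0$ has endpoints of height $h_0$.
We have $x(g_0)=M/K-1/h_0^2$ and $4T^{-2}\sigma(h_0)(1+\sigma(h_0))=\mu(h_0)/h_0^2$.
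It follows that
\[V(g_0)+\frac{4}{T^2}\sigma(h_0)=\mu(h_0)\frac{M}{K}\le\mu(1)\frac{M}{K}.\]
The sum of $W(g)$ telescopes in each tree, and so
\[\sum_g W(g)\le\mu(1)\frac{NM}{K}-\frac{4M}{T^2}\sum_{h=1}^k\phi(h)\sigma(h).\]
Since $\sum_{h\mid n}\phi(h)=n$, we have
\[\frac{4}{T^2}\sum_{h=1}^{\infty}\phi(h)\sigma(h)=\frac{4}{T^2}\sum_{n=1}^{\infty}ne^{-2n/T}=\mu(1).\]
The terms with $h>k$ contribute $o(1/K)$ because $T\le 2K^{2/3}$.
The lemma follows as $N<K+C$ and $\mu(1)\le 1$.
\end{proof}

We next show that no cancellation occurs in this sum.

\begin{lemma}
\label{lm:posW}
Every segment $g$ satisfies $W(g)\ge 0$.
Moreover, there is an absolute constant $c_1>0$ such that if $i+j\le T$ and $h\ge j+i/2$, then
\[W(g)\ge c_1\frac{ij}{T^2}\max\{x(g),x'(g)\}.\]
\end{lemma}

\begin{proof}
Since $2\sigma(t)=\coth(t/T)-1$, the addition formulas for hyperbolic functions give
\[\sigma(i)\sigma(j)-\sigma(h)\bigl(1+\sigma(i)+\sigma(j)\bigr)
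  =\frac{\sinh((h-i-j)/T)}{4\sinh(i/T)\sinh(j/T)\sinh(h/T)}.\]
The right side multiplied by $4/T^2$ is equal to $R\,y(g)$, where
\[R=\frac{S(h-i-j)}{S(i)S(j)S(h)}.\]
The larger height in each child of $g$ is $h$.
Hence $W(g)=R\,y(g)+\mu(j)x(g)-\mu(h)x'(g)$, that is,
\begin{equation}
W(g)=\bigl(\mu(j)-R\bigr)x(g)+\bigl(R-\mu(h)\bigr)x'(g).
\label{eq:W}
\end{equation}
This also holds for $h=\infty$ if $R$ is replaced with its limit $e^{-(i+j)/T}/(S(i)S(j))$.

The function $f=\log S$ is even and convex, and $f(0)=0$;
in particular, $f$ is increasing and superadditive on $[0,\infty)$.
In addition, $|f'|\le 1/T$, and $f''\ge c_0/T^2$ on $[0,10T]$ for an absolute constant $c_0>0$.
For finite $h$, we have
\begin{align}
\log\bigl(R/\mu(h)\bigr)&=f(h)+f(i+j-h)-f(i)-f(j),\label{eq:R1}\\
\log\bigl(\mu(j)/R\bigr)&=f(h)+f(i)-f(j)-f(i+j-h).\label{eq:R2}
\end{align}
The expression \eqref{eq:R1} is non-negative by convexity, since $i+j-h\le i\le j\le h$.
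If $h\le i+j$, then \eqref{eq:R2} is at least $f(h)-f(j)\ge 0$.
If $h>i+j$, then \eqref{eq:R2} is non-negative because $f(j)+f(h-i-j)\le f(h-i)\le f(h)$.
We conclude that $\mu(j)\ge R\ge\mu(h)$, also in the limit $h=\infty$, and so $W(g)\ge 0$.

Suppose now that $i+j\le T$ and $h\ge j+i/2$.
Note that $\mu$ is bounded from below by a positive absolute constant on $[0,10T]$.
We distinguish three cases.
\begin{itemize}
\item {\bf Case $h\le i+j$.}
      We have $x(g)\ge x'(g)$, and
      \eqref{eq:R2} is at least $f(h)-f(j)\ge c_0(h^2-j^2)/(2T^2)\ge c_0ij/(2T^2)$.
      So the first term of \eqref{eq:W} gives the bound.
\item {\bf Case $i+j<h\le 10T$.}
      We have $x'(g)\ge x(g)$, and
      \eqref{eq:R1} is at least $f(i+j)-f(i)-f(j)\ge c_0ij/T^2$.
      So the second term of \eqref{eq:W} gives the bound.
\item {\bf Case $h>10T$.}
      We have $x'(g)\ge x(g)$,
      $R\ge e^{-(i+j)/T}/S(i+j)>1/4$ and $\mu(h)<1/100$.
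      Since $ij\le T^2$, the second term of \eqref{eq:W} again gives the bound.\qedhere
\end{itemize}
\end{proof}

The two lemmas together yield the main estimate of this section.

\begin{lemma}
\label{lm:cost}
The sum of the costs of all segments is $O(MC\log K/K)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:posW}, a segment with $T/2<i+j\le T$ satisfies $c(g)\le 4W(g)/c_1$, and
all other segments satisfy $W(g)\ge 0$.
Hence, Lemma~\ref{lm:sumW} implies that the total cost of the segments with $T/2<i+j\le T$ is $O(MC/K)$.
We sum this over all powers of two $T\le 2K^{2/3}$.
\end{proof}

\section{Segments with small cost}
\label{sec:track}

In this section, we show that if $\Gamma(g)$ is small,
then the descendants of $g$ stay close to the iterated mediants of its endpoints.

Let $g=(u,w)$ be a segment, and let $v=su+tw$ for coprime positive integers $s$ and $t$.
The subtractive Euclidean algorithm yields a unique sequence of pairs of vectors
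$(u_0,w_0),\ldots,(u_r,w_r)$ such that $(u_0,w_0)=(u,w)$, $v=u_r+w_r$, and
$(u_{l+1},w_{l+1})$ is either $(u_l,u_l+w_l)$ or $(u_l+w_l,w_l)$ for every $l<r$.
We call it the \emph{path} of $v$ from $g$.
All its pairs have determinant $d(g)$, but they need not be segments.
The path is \emph{balanced} if the larger height in each pair is at most $B$ times the smaller one.

\begin{lemma}
\label{lm:track}
Let $g$ be a segment with $h\ge i+j$, and
let $v$ be a vector of height $q\le 2\sqrt{K}$ with a balanced path from $g$.
If $\Gamma(g)\le B/(Kq)$, then there is a vertex of the color of $g$ strictly inside $g$
whose height is $q+O(Bq^2/K)$ and whose position differs from that of $v$ by $O(B^2/q)$.
\end{lemma}

\begin{proof}
Let $(u_0,w_0),\ldots,(u_r,w_r)$ be the path, and let $\Gamma=\Gamma(g)$.
Note that $Bq^2\Gamma\le 2B^2/\sqrt{K}=o(1)$.
We construct segments $g_0=g,g_1,\ldots,g_r$ by making the same choices as the path does:
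$g_{l+1}$ is the left child of $g_l$ if $u_{l+1}=u_l$, and it is the right child otherwise.
We call $u_l$, $w_l$ and $u_l+w_l$ the \emph{models} of the two endpoints and of the splitting vertex of $g_l$.
Let $i_l\le j_l$ and $h_l$ be the heights associated with $g_l$, and set
\[\varepsilon_l=(i_l+j_l)^2c(g_l)\qquad\mbox{and}\qquad E_l=\varepsilon_0+\cdots+\varepsilon_l.\]
We prove the following by induction on $l\in\{0,\ldots,r\}$.
\begin{enumerate}
\item[(i)] The segment $g_l$ has a splitting vertex, and $\max\{x(g_l),x'(g_l)\}\le 16Bc(g_l)$.
\item[(ii)] It holds that $E_l\le 4q^2\Gamma$, and
            the heights of the endpoints and of the splitting vertex of $g_l$
            are within a factor $e^{2E_l}$ of the heights of their models.
\end{enumerate}

The heights of the endpoints of $g_l$ are within a factor two of those of their models;
this is trivial for $l=0$, and it follows from (ii) for $l-1$ otherwise.
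Hence $i_l+j_l\le 2q$ and $j_l\le 4Bi_l$, and the first inequality yields $E_l\le 4q^2\Gamma$.
We claim that $h_l\ge j_l+i_l/2$.
This is clear if $h_l\ge i_l+j_l$, which includes the case $l=0$.
Otherwise, we use $-y(g_l)\le x(g_l)\le x'(g_{l-1})\le 16B\Gamma$ to get
\[i_l+j_l-h_l=-i_lj_lh_l\,y(g_l)\le 2i_lj_l^2\cdot 16B\Gamma\le 128Bq^2\Gamma\cdot i_l\le i_l/2.\]
So $c(g_l)$ is given by \eqref{eq:cost}.
The inequality in (i) follows since $(i_l+j_l)^2\le 16Bi_lj_l$.
Furthermore,
\[\left|1-\frac{i_l+j_l}{h_l}\right|=i_lj_l|y(g_l)|\le i_lj_l\max\{x(g_l),x'(g_l)\}=\varepsilon_l=o(1).\]
Therefore, $h_l$ is finite and within a factor $e^{2\varepsilon_l}$ of $i_l+j_l$.
This completes the induction.

Let $z$ be the splitting vertex of $g_r$.
Its model is $v$, and so its height is $q+O(q^3\Gamma)=q+O(Bq^2/K)$ by (ii).
It remains to estimate its position.
Let $J$ consist of $r$ and of those $l<r$ for which $g_{l+1}$ is the right child of $g_l$.
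The interval from $u_0$ to $z$ is tiled by the left children of $g_l$, $l\in J$, and
the interval from $u_0$ to $v$ is tiled by the pairs $(u_l,u_l+w_l)$, $l\in J$.
Let $\pi_l$ and $\pi^*_l$ be the reciprocals of the products of the two heights
in the left child of $g_l$ and in $(u_l,u_l+w_l)$, respectively.
By (i), the length of the former is $K\pi_l+O(KBc(g_l))$, and the length of the latter is $d(g)\pi_l^*$.
By (ii), we have $\pi_l-\pi_l^*=O(E_l\pi_l^*)$.

The pairs $(u_l,u_l+w_l)$ with $l\in J$ and $l\ge m$ tile a part of the interval between $u_m$ and $w_m$.
So the sum of the corresponding $\pi_l^*$ is at most $4/(i_mj_m)$.
We conclude that the positions of $z$ and $v$ differ by at most
\[\frac{4(d(g)-K)}{i_0j_0}+O(KB\Gamma)+O\left(K\sum_{m=0}^r\frac{\varepsilon_m}{i_mj_m}\right).\]
The first term is $4Kx(g_0)\le 64KB\Gamma$, and $\varepsilon_m/(i_mj_m)\le 16Bc(g_m)$.
The total is thus $O(KB\Gamma)=O(B^2/q)$.
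\end{proof}

\section{Segments with composite determinant}
\label{sec:composite}

We now define the family of segments over which we average.
Start with the $M$ segments formed by consecutive vertices of height one of the same color.
As long as the family contains a segment with $h=i+j\le B$, replace this segment with its children.
Let $\GG$ be the final family.

Each of the $M$ initial segments is split in the same way as $[0/1,1/1]$ is split by taking mediants.
So each $g\in\GG$ corresponds to a Farey interval $I(g)\subseteq[0,1]$
whose endpoints have the heights of the endpoints of $g$ as their denominators.
In particular, $i$ and $j$ are coprime and at most $B$, and $I(g)$ has length $1/(ij)$.
The intervals $I(g)$ arising from a single initial segment tile $[0,1]$, and
the segments of $\GG$ of a single color have disjoint interiors.
Hence
\begin{equation}
\sum_{g\in\GG}\frac{1}{ij}=M\qquad\mbox{and}\qquad
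\sum_{g\in\GG}\frac{d(g)}{ij}=\sum_{g\in\GG}|g|\le NM.
\label{eq:average}
\end{equation}

\begin{lemma}
\label{lm:composite}
Let $P$ be an integer such that $K\le P\le K+C$ and no integer in $[K,P)$ is a prime.
Then
\[\sum_{g\in\GG,\;d(g)<P}\frac{1}{ij}=O\left(\frac{MC\log^2K}{B}\right).\]
\end{lemma}

\begin{proof}
We first dispose of the segments in the sum with $i\le C$.
If such a segment has $i+j\le B$, then $h\ne i+j$, and its cost is at least $1/(2B^3)$ by Lemma~\ref{lm:rigid}.
By Lemma~\ref{lm:cost}, there are $O(B^3MC\log K/K)=O(M/B)$ such segments.
If $i+j>B$, then $1/(ij)\le 2/(iB)$.
Each initial segment gives rise to at most $2i$ intervals $I(g)$ having an endpoint with denominator $i$,
and so these segments contribute at most $4MC/B$.

For an integer $e\in[K,P)$, let $\GG_e$ consist of all $g\in\GG$ with $d(g)=e$ and $i>C$, and
let $\beta_e$ be the sum of $1/(ij)$ over $\GG_e$.
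Let $\Gamma_e$ be the sum of $\Gamma(g)$ over $\GG_e$.
We will prove that
\begin{equation}
\beta_e=O\left(\frac{(M+K\Gamma_e)\log K}{B}\right).
\label{eq:beta}
\end{equation}
There are at most $C$ values of $e$, and $\sum_e\Gamma_e=O(MC\log K/K)$ by Lemma~\ref{lm:cost},
because no segment of $\GG$ is a descendant of another.
So \eqref{eq:beta} implies the lemma.

Fix $e$, let $q$ be its least prime factor, and let $\ell$ be the least multiple of $q$ that is at least $K^{1/3}$.
Since $e$ is composite, we have $\ell\le 2\sqrt{K}$.
Moreover, $\ell=q$ or $\ell<2K^{1/3}$.
A \emph{hole} of $g=(u,w)\in\GG_e$ is a vector $su+tw$ of height $\ell$ with coprime positive integers $s$ and $t$;
holes of different segments are counted as different.
The holes of $g$ correspond bijectively to the reduced fractions with denominator $\ell$ inside $I(g)$.
By M\"obius inversion, the number of these is $\phi(\ell)/(ij)+O(\tau(\ell))$, where $\tau(\ell)$ is the number of divisors of $\ell$.
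Since $ij\le K^{1/4}$ and $\ell\ge K^{1/3}$, we obtain that
\begin{equation}
\mbox{the number of holes is at least $\phi(\ell)\beta_e/2$.}
\label{eq:holes}
\end{equation}

Every hole is divisible by $q$.
Indeed, $u$ and $w$ span a line modulo $q$ because $q\mid e$.
Their heights are coprime, so the zero vector is the only vector of this line whose second coordinate is zero modulo $q$.
In particular, a hole is not primitive, and its position is an integer if $\ell=q$.

Consider the path of a hole from its segment in $\GG_e$.
Every pair of the path has determinant $e$ and coprime heights that exceed $C$ and sum to at most $\ell$.
So Lemma~\ref{lm:rigid} applies to each pair that is a segment.
If such a segment has $h=i+j$, then its splitting vertex is the sum of its endpoints.
In that case, it is not the last pair, since the hole is not primitive, and the next pair is one of its children.
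Hence, the path contains a first pair that is a segment with $h>i+j$; we call it the \emph{break} of the hole.
No break is a proper descendant of another, and therefore
\begin{equation}
\sum_{b}\Gamma(b)\le\Gamma_e,
\label{eq:breaks}
\end{equation}
where the sum is over all breaks $b$.
Let $\nu(b)$ be the number of holes with break $b$.
We say that $b$ is \emph{cheap} if $\Gamma(b)\le B\nu(b)/(K\ell)$.

\begin{claim}
\label{cl:cheap}
If $b$ is a cheap break, then $\nu(b)=1$, $\ell=q$ and $q^2\ge K/(2B)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cheap}]
Let $i\le j$ be the heights of the endpoints of $b$.
Lemma~\ref{lm:rigid} gives $\Gamma(b)\ge 1/(2(i+j)^3)$.
The holes with break $b$ yield distinct solutions of $si+tj=\ell$ in positive integers.
As $i$ and $j$ are coprime, $\nu(b)\ge 2$ would imply that $ij<\ell$ and $\nu(b)\le 2\ell/(ij)$.
We would then get $1/(16j^3)\le 2B/(Kij)$, and so
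\[Ki\le 32Bj^2\le\frac{32B\ell^2}{i^2}\le\frac{128BK}{i^2}.\]
This contradicts $i^3>C^3=K^{3/17}$.
Hence $\nu(b)=1$, and $1/(2\ell^3)\le B/(K\ell)$.
It follows that $\ell^2\ge K/(2B)$.
In particular, $\ell>2K^{1/3}$, and so $\ell=q$.
\end{proof}

\begin{claim}
\label{cl:count}
The number of holes with a cheap break is $O(M\ell\log K/B)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
By Claim~\ref{cl:cheap}, we may assume that $\ell=q$ and $q^2\ge K/(2B)$.
We first count the holes whose path is not balanced.
A hole is determined by one of the $M$ initial segments and by its fraction $a/q\in(0,1)$.
Each pair of its path corresponds to a Farey interval that contains $a/q$ and has the heights of the pair as its denominators.
Suppose that these heights $i$ and $j$ satisfy $j>Bi$, and let $a'/i$ be the endpoint with denominator $i$.
Then $i<q$ and
\[0<|ai-a'q|<\frac{q}{j}<\frac{q}{Bi}.\]
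Since $q$ is a prime, $a$ is determined by $i$ and $ai-a'q$.
So there are at most $\sum_{i<q}2q/(Bi)$ choices of $a$, and
$O(Mq\log K/B)$ holes have a path that is not balanced.

Each remaining hole with a cheap break $b$ is the only hole with this break, and $\Gamma(b)\le B/(Kq)$.
Lemma~\ref{lm:track} yields a vertex of the color of $b$ strictly inside $b$ that
has height $q+O(Bq^2/K)$ and lies at distance $O(B^2/q)$ from an integer.
Distinct breaks yield distinct vertices, since they have different colors or disjoint interiors.
As $Bq^2/K\ge 1/2$, there are $O(Bq^2/K)$ possible heights, all of them $O(q)$, and
there are $O(MB^2)$ such vertices of each height.
The number of the remaining holes is therefore
\[O\left(\frac{MB^3q^2}{K}\right)=O\left(\frac{MB^3q}{\sqrt{K}}\right)=O\left(\frac{Mq}{B}\right).\qedhere\]
\end{proof}

By \eqref{eq:breaks}, at most $K\ell\,\Gamma_e/B$ holes have a break that is not cheap.
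We combine this with \eqref{eq:holes} and Claim~\ref{cl:count}.
If a cheap break exists, then $\ell$ is a prime and $\ell/\phi(\ell)\le 2$; in any case, $\ell/\phi(\ell)=O(\log K)$.
This gives \eqref{eq:beta} and completes the proof of the lemma.
\end{proof}

\section{Main result}
\label{sec:main}

We can now prove the results stated in Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $P=\min\{p(k),K+\lfloor C\rfloor\}$, and note that $P\ge\min\{p(k),k+k^{1/17}\}$.
Suppose for contradiction that $\chi(\FF)\le P$.
Proposition~\ref{prop:periodic} yields a periodic coloring of $G$ with $N\le P-1<K+C$ colors.
Every segment has determinant at least $K\ge P-C$.
Hence, \eqref{eq:average} and Lemma~\ref{lm:composite} imply that
\[N\ge\frac{1}{M}\sum_{g\in\GG}\frac{d(g)}{ij}
  \ge P-\frac{C}{M}\sum_{g\in\GG,\;d(g)<P}\frac{1}{ij}
  \ge P-O\left(\frac{C^2\log^2K}{B}\right).\]
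Since $C^2/B=K^{-1/136}$, we get $N>P-1$, a contradiction.
So $\chi(\FF)\ge P+1$.
The second assertion of the theorem follows using \eqref{eq:agol}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
As $1/20<1/17$, Jia's theorem implies that $p(k)\le k+k^{1/17}$ for all but $o(X)$ integers $k\le X$.
Cram\'er's conjecture implies the same inequality for all large $k$.
This proves (a).
Part (b) follows from the theorem of Ford et al., the estimate $L(k)=o(k^{1/17})$ and \eqref{eq:clique}.
Since $\omega(\FF)\le k+4$ for large $k$,
Theorem~\ref{thm:main} and \eqref{eq:agol} show that $\chi(\FF)=\omega(\FF)$ if and only if $\omega(\FF)=p(k)+1$.
By \eqref{eq:clique}, this happens exactly in the cases listed in (c).
Finally, one implication in (d) is \eqref{eq:agol} and the other is Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Two ranges of $k$ are not covered by the equality in Theorem~\ref{thm:main}.
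The first consists of small values; we have not computed the threshold implicit in the theorem.
The second consists of the integers $k$ with $p(k)>k+k^{1/17}$.
This set has density zero and is conjectured to be finite.

We have not optimized the exponent $1/17$,
but a hypothesis of this kind cannot be dropped without learning something about primes.
Indeed, let $q$ and $q'$ be distinct primes with $qq'>k$.
Reducing the vertices modulo both of them gives a proper coloring of $\FF$ with $(q+1)(q'+1)$ colors.
So the equality $\chi(\FF)=p(k)+1$ for $k=qq'-1$ implies that there is a prime between $qq'$ and $qq'+q+q'$.
When $q$ and $q'$ are of comparable size, this interval has length $O(\sqrt{k})$.
It would be interesting to know whether Theorem~\ref{thm:main} remains true with $1/17$ replaced by any exponent less than $1/2$.

\begin{thebibliography}{99}

\bibitem{Ago00}
I.~Agol: \emph{Bounds on exceptional Dehn filling},
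Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{AouG23}
T.~Aougab and J.~Gaster: \emph{Curves on the torus intersecting at most $k$ times},
Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 569--584.

\bibitem{BalFKKS24}
I.~Balla, M.~Filakovsk\'y, B.~Kielak, D.~Kr\'al' and N.~Schlomberg:
\emph{Curves on the torus with few intersections}, preprint arXiv:2412.18002.

\bibitem{Bor78}
K.~B\"or\"oczky: \emph{Packing of spheres in spaces of constant curvature},
Acta Math. Acad. Sci. Hungar. \textbf{32} (1978), 243--261.

\bibitem{Cra36}
H.~Cram\'er: \emph{On the order of magnitude of the difference between consecutive prime numbers},
Acta Arith. \textbf{2} (1936), 23--46.

\bibitem{ForGKMT18}
K.~Ford, B.~Green, S.~Konyagin, J.~Maynard and T.~Tao: \emph{Long gaps between primes},
J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

\bibitem{GasGV18}
J.~Gaster, J.~E.~Greene and N.~G.~Vlamis: \emph{Coloring curves on surfaces},
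Forum Math. Sigma \textbf{6} (2018), e17.

\bibitem{GasLRRX20}
J.~Gaster, M.~Lopez, E.~Rexer, Z.~Riell and Y.~Xiao: \emph{Combinatorics of $k$-Farey graphs},
Rocky Mountain J. Math. \textbf{50} (2020), 135--151.

\bibitem{Jia96}
C.~Jia: \emph{Almost all short intervals containing prime numbers},
Acta Arith. \textbf{76} (1996), 21--84.

\bibitem{JuvMM96}
M.~Juvan, A.~Malni\v c and B.~Mohar: \emph{Systems of curves on surfaces},
J. Combin. Theory Ser. B \textbf{68} (1996), 7--22.

\bibitem{KriS25}
B.~Kriepke and M.~Schymura: \emph{On generic $\Delta$-modular integer matrices with two rows},
preprint arXiv:2502.15394.

\end{thebibliography}
\end{document}
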